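\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Tempered homogeneous spaces\\ without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a reductive algebraic subgroup of a real semisimple algebraic
group $G$. Benoist and Kobayashi related the temperedness of $L^2(G/H)$ to
the generic stabilizers of $H$ on $G/H$ by classifying the non-tempered
pairs. We give a short uniform proof of their theorem, in which a
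convexity argument and an induction on slice representations replace the
classification.

The same proof establishes their conjecture on orthogonal representations
with abelian generic stabilizer.
\end{abstract}

\noindent
\textit{Key words} homogeneous spaces, tempered representations, generic
stabilizers, slice representations, convexity

\medskip
\noindent
\textit{MSC (2020):} Primary 22E46; Secondary 43A85, 57S15.

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Main results}

The purpose of this paper is to give a simple proof of the main theorem of
Benoist and Kobayashi in \cite{BK3}, which reads as follows.

\begin{theorem}[{\cite[Thm.~1.1]{BK3}}]
\label{threal}
Let $H$ be a reductive algebraic subgroup of a real semisimple algebraic
group $G$. For $x\in G/H$, write $H_x$ for the stabilizer of $x$ in $H$.\\
{\rm(1)} If $L^2(G/H)$ is tempered, then $H_x$ is amenable for all $x$ in
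a dense subset of $G/H$.\\
{\rm(2)} If $H_x$ is virtually abelian for all $x$ in a dense subset of
$G/H$, then $L^2(G/H)$ is tempered.
\end{theorem}

Here \emph{tempered} means weakly contained in $L^2(G)$, \emph{amenable}
means compact modulo a closed solvable normal subgroup, and
\emph{virtually abelian} means having an abelian subgroup of finite index.
We also recover the equivalence that holds for complex groups.

\begin{theorem}[{\cite[Thm.~1.2]{BK3}}]
\label{thcomplex}
Suppose moreover that $G$ and $H$ are complex algebraic groups. Then
$L^2(G/H)$ is tempered exactly when $H_x$ is virtually abelian for all $x$
in a dense subset of $G/H$.
\end{theorem}

\subsection{What is taken from \cite{BK1}}

Let $\g g$ and $\g h$ be the Lie algebras of $G$ and $H$, and let $\g a$
be the Lie algebra of a maximal $\R$-split torus of $H$. In an algebraic
representation $V$ of $H$, an element $Y\in\g a$ has real eigenvalues
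$\lambda_1,\dots,\lambda_d$, listed with multiplicity. Put
\[
\rho_V(Y):=\tfrac12\,(|\lambda_1|+\dots+|\lambda_d|).
\]
Our starting point is the same as that of \cite{BK3}, namely the criterion
\cite[Thm.~4.1]{BK1}: for $G$ and $H$ as in Theorem \ref{threal},
\begin{equation}
\label{eqcrit}
L^2(G/H)\ \text{is tempered}
\quad\Longleftrightarrow\quad
\rho_{\g h}\le\rho_{\g g/\g h}\ \text{ on }\g a .
\end{equation}
Apart from the textbook facts listed in Section \ref{secfacts}, this is
the only result that we quote. No statement of \cite{BK3} is used.

The difficulty in Theorem \ref{threal} is to deduce the inequality in
\eqref{eqcrit} from the hypothesis on stabilizers. We do this for all
orthogonal representations.

\begin{theorem}
\label{thorth}
Let $H$ be a real reductive algebraic group and $V$ a real algebraic
representation of $H$ preserving a nondegenerate quadratic form. If the
vectors whose stabilizer in $\g h$ is abelian are Zariski dense in $V$,
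then $\rho_{\g h}\le\rho_V$ on $\g a$.
\end{theorem}

This proves \cite[Conjecture 2.10]{BK3}; see Remark \ref{remconj}. In
\cite{BK3} the conjecture is verified for $V=\g g/\g h$ and for $\g h$
simple, in both cases by classification.

\subsection{Strategy of the proof}

By the unitary trick, Theorem \ref{thorth} becomes an inequality
$\sigma_{\g k}(Y)\le\sigma_E(Y)$ for a compact group $K$ acting on a
Euclidean space $E$, where $\sigma$ is half the sum of the moduli of the
eigenvalues of $Y\in\g k$. We prove it by induction on $\dim E$, using two
observations.

First, if $Y$ kills a nonzero vector $v$, the number
$\sigma_E(Y)-\sigma_{\g k}(Y)$ does not change when one passes to the
slice representation at $v$. So the induction hypothesis applies to $Y$.

Second, these elements $Y$ suffice. In the Lie algebra of a maximal torus
they form the walls of the chambers cut out by the weights of $E$. On each
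chamber $\sigma_E$ is linear and $\sigma_{\g k}$ is convex, so the
inequality spreads from the walls to the interior. The one exception is
rank one, where the inequality is immediate.

This induction occupies Chapter \ref{seccompact}. Theorem \ref{thorth} is
deduced in Chapter \ref{secorth}, and Theorems \ref{threal} and
\ref{thcomplex} in Chapter \ref{sechom}.

\subsection{Comments on earlier work}

The proof of Theorem \ref{threal}\,(2) in \cite{BK3} runs through Dynkin's
lists of maximal subalgebras. It takes four chapters and rests on some
thirty further pages of computations that are not printed there. In
\cite[Sect.~1.5]{BK3} the authors predict that a shorter, case-free
argument exists. We know of no earlier such argument. The sequel
\cite{BK4}, which treats non-reductive complex subgroups, quotes
\cite{BK3} for the reductive case, and Maeda's recent study \cite{Ma} of
the strict inequality also uses Dynkin's lists. The classification does
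yield more than Theorem \ref{threal}: it gives the explicit list of
non-tempered pairs, including \cite[Thm.~1.4]{BK3}. We do not reprove that
list.

Several of our ingredients are known. The convexity and piecewise
linearity of $\rho_V$ are noted in \cite[Sect.~2.2]{BK3}. Compact real
forms and Zariski density are used to study generic stabilizers in
\cite[Sect.~2.1]{BK3} and \cite[Sect.~2.5]{BK4}. Part (1) of Theorem
\ref{threal} already has a short proof in \cite[Sect.~2.3]{BK3}, see also
\cite[Lemma 3.9]{BK2}; we follow the same idea, working directly on $G/H$.
That a normal space to one orbit of a compact linear group meets all
orbits is classical, see \cite{Da}. Passing to the stabilizer of a vector
fixed by the kernel of a weight is a standard device for compact
transformation groups, see \cite{HH} and, for a recent use, \cite{GLLM}.
What is new here is the reduction to non-invertible elements (Lemma
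\ref{lemconvex}) and the induction that it makes possible.

\section{Notations and preliminaries}

In this chapter we fix conventions and prove one lemma on stabilizers.

\subsection{Algebraic groups}
\label{secfacts}

Lie algebras are denoted by gothic letters, complexifications by a
subscript $\C$, and the stabilizer of a point $x$ by a subscript $x$. We
use basic structure theory freely (see for instance \cite{OV}), and in
particular the following facts.

\begin{enumerate}
\item[(a)] A real or complex algebraic group has finitely many connected
components.
\item[(b)] Every compact subgroup of a complex reductive group $L$ lies in
a maximal compact subgroup $K$. This $K$ is unique up to conjugacy, is
Zariski dense in $L$, and satisfies $\g l=\g k\oplus i\g k$. In
particular, a compact subgroup of ${\rm O}(n,\C)$ is conjugate to a
subgroup of ${\rm O}(n,\R)$.
\item[(c)] A connected semisimple Lie group is compact unless its Lie
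algebra contains a copy of $\g{sl}(2,\R)$.
\item[(d)] If $H$ is a real reductive algebraic group, the image of
${\rm diag}(1,-1)$ under any morphism $\g{sl}(2,\R)\to\g h$ is
$H$-conjugate to an element of $\g a$.
\end{enumerate}

\subsection{Function $\sigma_V$}

Let $V$ be a finite-dimensional real representation of a real Lie algebra
$\g h$. For $Y\in\g h$ with eigenvalues $\lambda_1,\dots,\lambda_d\in\C$
in $V_\C$, set
\[
\sigma_V(Y):=\tfrac12\,(|\lambda_1|+\dots+|\lambda_d|).
\]
Thus $\rho_V$ is the restriction of $\sigma_V$ to $\g a$. For a
subrepresentation $W\subset V$,
\begin{equation}
\label{eqadd}
\sigma_V=\sigma_W+\sigma_{V/W}.
\end{equation}

\subsection{Generic stabilizers}

\begin{definition}
Let a Lie group $H$ act on a manifold $M$. A point of $M$ is
\emph{generic} if the function $x\mapsto\dim\g h_x$ is constant near it.
\end{definition}

This function is upper semicontinuous, so a point that minimizes it on a
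nonempty open set is generic. Hence the generic points form a dense open
subset $M'$ of $M$.

\begin{lemma}
\label{lemgeneric}
Let a complex algebraic group $H$ act algebraically on a smooth complex
variety $M$. Then $M'$ is Zariski open. If $\g h_x$ is abelian for $x$ in
a Zariski dense subset of $M$, then $\g h_x$ is abelian for every
$x\in M'$.
\end{lemma}

\begin{proof}
On each connected component of $M$, the points where $\dim\g h_x$ is
minimal form a Zariski open set. This set is dense for the usual topology,
so it is the set of generic points of the component. Over it, the spaces
$\g h_x$ form an algebraic vector bundle, and the bracket
$\Lambda^2\g h_x\to\g h$ is a morphism of vector bundles. If this morphism
vanishes on a Zariski dense set, it vanishes identically.
\end{proof}

\section{Compact Lie groups}
\label{seccompact}

This chapter is the heart of the paper. Throughout, $K$ is a compact Lie
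group, not necessarily connected, acting by linear isometries on a
finite-dimensional Euclidean space $E$.

\begin{theorem}
\label{thcompact}
If $\g k_w$ is abelian for some $w\in E$, then $\sigma_{\g k}\le\sigma_E$
on $\g k$.
\end{theorem}

\subsection{Slice representations}

\begin{lemma}
\label{lemslice}
Let $v\in E$ be nonzero, and let $K_v$ act on
$N:=(\g k v\oplus\R v)^\perp$.\\
{\rm(1)} On $\g k_v$ one has
$\sigma_E-\sigma_{\g k}=\sigma_N-\sigma_{\g k_v}$.\\
{\rm(2)} If some vector of $E$ has abelian stabilizer in $\g k$, then some
vector of $N$ has abelian stabilizer in $\g k_v$.
\end{lemma}

\begin{proof}
(1) The orthogonal decomposition $E=\g kv\oplus\R v\oplus N$ is
$K_v$-invariant. The first summand is isomorphic to $\g k/\g k_v$ and the
second is trivial. Now apply \eqref{eqadd}.

(2) Suppose that $\g k_w$ is abelian. Moving $w$ within its compact orbit,
we may assume that it maximizes $\langle\,\cdot\,,v\rangle$ on $Kw$. Then
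$\langle w,Xv\rangle=-\langle Xw,v\rangle=0$ for all $X\in\g k$. Hence
$w=cv+u$ with $c\in\R$ and $u\in N$. The stabilizer of $u$ in $\g k_v$ is
contained in $\g k_w$, so it is abelian.
\end{proof}

\subsection{Reduction to non-invertible elements}

\begin{lemma}
\label{lemconvex}
Suppose that $K\subset{\rm O}(E)$. If $\sigma_{\g k}(Y)\le\sigma_E(Y)$ for
every $Y\in\g k$ that is not invertible on $E$, then the same inequality
holds for every $Y\in\g k$.
\end{lemma}

\begin{proof}
Let $Y\in\g k$ be invertible on $E$. Since $Y$ is skew-symmetric,
$\dim E=2n$ is even. Let $\g t$ be a maximal abelian subalgebra of $\g k$
containing $Y$. The weights of $\g t$ in $E_\C$, listed with multiplicity,
are $\pm i\mu_1,\dots,\pm i\mu_n$, where the $\mu_j$ are real linear
forms. Choose the signs so that $\mu_j(Y)>0$ for all $j$. Write the roots
of $\g k$ as $\pm i\alpha_1,\dots,\pm i\alpha_r$. On $\g t$,
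\[
\sigma_E=|\mu_1|+\dots+|\mu_n|,
\qquad
\sigma_{\g k}=|\alpha_1|+\dots+|\alpha_r| .
\]
In particular $\sigma_{\g k}$ is convex on $\g t$.

\emph{Suppose $\dim\g t\ge2$.} Choose a nonzero $Z\in\g t$ with
$\sum_j\mu_j(Z)=0$. As $Z$ is a nonzero endomorphism of $E$, the numbers
$\mu_j(Z)$ are not all zero, so both signs occur among them. Therefore
\[
\{s\in\R\mid \mu_j(Y+sZ)\ge0\ \text{ for all } j\}
\]
is a compact interval $[s_-,s_+]$ containing $0$. On this interval,
\[
\sigma_E(Y+sZ)=\textstyle\sum_j\mu_j(Y+sZ)=\sigma_E(Y).
\]
At each of the two elements $Y_\pm:=Y+s_\pm Z$ some $\mu_j$ vanishes, so
neither is invertible. Convexity and the hypothesis give
\[
\sigma_{\g k}(Y)\le\max_\pm\,\sigma_{\g k}(Y_\pm)
\le\max_\pm\,\sigma_E(Y_\pm)=\sigma_E(Y).
\]

\emph{Suppose $\dim\g t\le1$.} Then $r\le1$, and there is nothing to prove
if $r=0$. If $r=1$, the number $i\alpha_1(Y)$ is an eigenvalue of $Y$ in
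$\g{so}(E)_\C\simeq\Lambda^2E_\C$. So it is either zero or of the form
$\pm i\mu_j(Y)\pm i\mu_l(Y)$ with $j\ne l$. Hence
$\sigma_{\g k}(Y)=|\alpha_1(Y)|\le\sigma_E(Y)$.
\end{proof}

\subsection{Proof of Theorem \ref{thcompact}}

We argue by induction on $\dim E$, for all compact groups at once. If
$E=0$, then $\g k=\g k_w$ is abelian and $\sigma_{\g k}=0$.

Let $E\ne0$. The kernel $\g z$ of $\g k\to\g{so}(E)$ lies in $\g k_w$. It
is thus an abelian ideal of the reductive Lie algebra $\g k$, and so it is
central. Hence $\sigma_{\g k}=\sigma_{\g k/\g z}$. Since the stabilizer
$\g k_w/\g z$ of $w$ in $\g k/\g z$ is abelian, we may replace $K$ by its
image in ${\rm O}(E)$.

By Lemma \ref{lemconvex}, it is then enough to consider an element
$Y\in\g k$ that kills a nonzero vector $v$. Let $N$ be as in Lemma
\ref{lemslice}. Since $\dim N<\dim E$, part (2) of that lemma allows us to
apply the induction hypothesis to the action of $K_v$ on $N$. By part (1),
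\[
\sigma_E(Y)-\sigma_{\g k}(Y)=\sigma_N(Y)-\sigma_{\g k_v}(Y)\ge0 .
\]
This completes the induction. \qed

\section{Orthogonal representations}
\label{secorth}

In this chapter we transfer Theorem \ref{thcompact} to real reductive
groups.

\begin{proof}[Proof of Theorem \ref{thorth}]
Since $\g a$ is the Lie algebra of a split torus, $\exp(i\g a)$ is a
compact subgroup of $H_\C$. Let $K$ be a maximal compact subgroup of
$H_\C$ containing it, so that $i\g a\subset\g k$ and $\g k_\C=\g h_\C$.
The group $K$ preserves the complexified quadratic form on $V_\C$. By
fact (b), it therefore preserves a real form $E$ of $V_\C$ on which this
quadratic form is positive definite.

For $v\in V$, the stabilizer of $v$ in $\g h_\C$ is the complexification
of $\g h_v$. By the hypothesis and Lemma \ref{lemgeneric}, all points of a
nonempty Zariski open subset of $V_\C$ have abelian stabilizer in
$\g h_\C$. This subset meets the real form $E$, so Theorem
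\ref{thcompact} applies to $K$ and $E$. Multiplication by $i$ does not
change the moduli of eigenvalues. Hence, for $Y\in\g a$,
\[
\rho_{\g h}(Y)=\sigma_{\g k}(iY)\le\sigma_E(iY)=\rho_V(Y).\qedhere
\]
\end{proof}

\begin{remark}
\label{remconj}
Conjecture 2.10 of \cite{BK3} asserts that $\rho_{\g h}\le\rho_V$ whenever
$V$ is an orthogonal representation of a real semisimple Lie algebra
$\g h$ in which the vectors with abelian reductive stabilizer are dense.
Such a representation integrates to the simply connected algebraic group
with Lie algebra $\g h$, so the conjecture follows from Theorem
\ref{thorth}.
\end{remark}

\begin{remark}
The quadratic form cannot be dispensed with. Let ${\rm SL}(n,\R)$, with
$n\ge3$, act by left multiplication on the space $V$ of $n\times n$
matrices. Invertible matrices have trivial stabilizer, but for
$Y={\rm diag}(1,0,\dots,0,-1)$ one finds
$\rho_{\g h}(Y)=2n-2>n=\rho_V(Y)$.
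\end{remark}

\section{Reductive homogeneous spaces}
\label{sechom}

In this chapter $G$ and $H$ are as in Theorem \ref{threal}, and we prove
Theorems \ref{threal} and \ref{thcomplex}.

\subsection{Abelian generic stabilizers}

\begin{proof}[Proof of Theorem \ref{threal}\,{\rm(2)}]
The Killing form of $\g g_\C$ is negative definite on the Lie algebra of a
maximal compact subgroup of $H_\C$. It is therefore nondegenerate on
$\g h_\C$, and hence on $\g h$. So $\g g=\g h\oplus\g q$ with
$\g q:=\g h^\perp$, and the representation of $H$ in
$\g q\simeq\g g/\g h$ preserves a nondegenerate quadratic form.

The map $\varphi\colon\g q\to G/H$, $X\mapsto\exp(X)H$, is
$H$-equivariant. It restricts to a diffeomorphism from an open
neighborhood $\Omega$ of $0$ onto an open subset of $G/H$. For
$X\in\Omega$ and $Y\in\g h$, the injective map $d\varphi_X$ sends $[Y,X]$
to the tangent vector defined by $Y$ at $\varphi(X)$. Thus
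$\g h_X=\g h_{\varphi(X)}$.

A virtually abelian Lie group has an abelian Lie algebra. So the
hypothesis implies that $\g h_X$ is abelian for $X$ in a dense subset of
$\Omega$, and such a subset is Zariski dense in $\g q$. Theorem
\ref{thorth} gives $\rho_{\g h}\le\rho_{\g q}$, and $L^2(G/H)$ is tempered
by \eqref{eqcrit}.
\end{proof}

\subsection{Amenable generic stabilizers}

\begin{proposition}
\label{prosl2}
If $L^2(G/H)$ is tempered and $x\in G/H$ is generic, then $\g h_x$
contains no copy of $\g{sl}(2,\R)$.
\end{proposition}

\begin{proof}
Write $x=gH$, $\g h':=\Ad(g)\g h$ and $\g m:=\g h_x=\g h\cap\g h'$. We
first show that
\begin{equation}
\label{eqtrivial}
[\g g,\g m]\subset\g h+\g h'.
\end{equation}
Let $Z\in\g g$ and $Y\in\g m$. For small $t$, the stabilizers
$\g h\cap e^{t\ad Z}\g h'$ of the points $\exp(tZ)x$ have constant
dimension, so they vary smoothly with $t$. Choose a smooth curve $Y_t$
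with $Y_0=Y$, $Y_t\in\g h$ and $e^{-t\ad Z}Y_t\in\g h'$. Its derivative
$\dot Y$ at $t=0$ satisfies $\dot Y\in\g h$ and $\dot Y-[Z,Y]\in\g h'$.
This proves \eqref{eqtrivial}.

By \eqref{eqtrivial}, $\g m$ acts trivially on $\g g/(\g h+\g h')$. As
$(\g h+\g h')/\g h'\simeq\g h/\g m$, formula \eqref{eqadd} gives
\begin{equation}
\label{eqsum}
\sigma_{\g m}=\sigma_{\g h}+\sigma_{\g h'}-\sigma_{\g g}
\quad\text{on }\g m .
\end{equation}

Suppose that $\g m$ contains a copy of $\g{sl}(2,\R)$, and let $Y\in\g m$
correspond to ${\rm diag}(1,-1)$. Then $\sigma_{\g m}(Y)>0$. On the other
hand, \eqref{eqcrit} says that $2\sigma_{\g h}\le\sigma_{\g g}$ on $\g a$.
By fact (d), this inequality holds at the two elements $Y$ and
$\Ad(g^{-1})Y$ of $\g h$. That is,
\[
2\sigma_{\g h}(Y)\le\sigma_{\g g}(Y)
\quad\text{and}\quad
2\sigma_{\g h'}(Y)\le\sigma_{\g g}(Y).
\]
Now \eqref{eqsum} gives $\sigma_{\g m}(Y)\le0$, a contradiction.
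\end{proof}

\begin{proof}[Proof of Theorem \ref{threal}\,{\rm(1)}]
Let $x$ be generic. By Proposition \ref{prosl2}, a Levi subalgebra of
$\g h_x$ contains no copy of $\g{sl}(2,\R)$. By facts (a) and (c), the
quotient of the algebraic group $H_x$ by its solvable radical is compact.
So $H_x$ is amenable at every generic point, and these points are dense.
\end{proof}

\subsection{Complex homogeneous spaces}

\begin{proof}[Proof of Theorem \ref{thcomplex}]
View $G$ and $H$ as real algebraic groups. One implication is then Theorem
\ref{threal}\,(2). For the other, assume that $L^2(G/H)$ is tempered.

Choose maximal compact subgroups $K$ of $H$ and $U$ of $G$ with
$K\subset U$. Let $x=uH$ with $u\in U$. Since $\g g=\g u\oplus i\g u$ and
$\g h=\g k\oplus i\g k$, the stabilizer $\g h_x=\g h\cap\Ad(u)\g h$ is the
complexification of the compact Lie algebra $\g k\cap\Ad(u)\g k$. So
$\g h_x$ is a complex reductive Lie algebra, and it is either abelian or
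contains a copy of $\g{sl}(2,\C)$. If $x$ is generic, Proposition
\ref{prosl2} rules out the second possibility.

Since $U$ is Zariski dense in $G$, the generic points of the form $uH$ are
Zariski dense in $G/H$. By Lemma \ref{lemgeneric}, $\g h_x$ is abelian at
every generic point $x$ of $G/H$. By fact (a), $H_x$ is virtually abelian
at all these points.
\end{proof}

\end{document}
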